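\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Ad}[1]{{\rm Ad}_{#1}}
\newcommand{\Pk}[1]{\mathcal{P}_{#1}}
\newcommand{\SPk}[1]{\mathcal{SP}_{#1}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\PPT}{\mathcal{PPT}}
\newcommand{\LH}[1]{\mathcal{L}(\mathcal{H}_{#1})}
\newcommand{\Orb}{\mathcal{O}_{\Phi}}
\newcommand{\cOrb}{\overline{\mathcal{O}}_{\Phi}}
\newcommand{\Gen}{\mathcal{M}_{\{\Phi\}}}
\newcommand{\cGen}{\overline{\mathcal{M}}_{\{\Phi\}}}

\title{Short Proofs of Untypicality for Mapping Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

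\begin{document}
\maketitle

\begin{abstract}
Johnston, Skowronek and St{\o}rmer found convex mapping cones that are
``untypical'', meaning that they cannot be built from the $k$-positive and
$k$-superpositive cones by transposition, intersection and sum. Their main
examples are generated by atomic maps. We give short, self-contained proofs of
these results. One Cauchy--Schwarz inequality with an enlarged constant defines
an untypical cone in every dimension $n \geq 2$. One trace, equal to $n^4$ at
the identity map and to $n^2$ at the transpose, shows that every atomic map
generates an untypical cone. This also covers the closure of the cone, which
the definition of a mapping cone requires and the original argument does not
reach. The same method proves their theorem on unextendible product bases
without the classification of rank-four states, and extends it to all
entangled PPT states of two qutrits.
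\end{abstract}

\section{Introduction}

Mapping cones were introduced by St{\o}rmer \cite{S86} as a way of sorting
positive maps into classes. On a matrix algebra, a mapping cone is a
topologically closed cone of positive maps that is stable under composition
with completely positive maps on either side. The $k$-positive and
$k$-superpositive maps give the standard examples, and Skowronek \cite{Sko11}
asked whether all convex mapping cones can be assembled from these. Johnston,
Skowronek and St{\o}rmer \cite{JSS13} answered that they cannot: there are
\emph{untypical} cones. Their main theorem \cite[Theorem~6]{JSS13} states that
the convex mapping cone generated by any atomic map is untypical. In this note
we reprove the existence statement, the main theorem, and the result of that
paper with the longest proof.

For existence, we write down a cone directly by weakening the constant in the
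Cauchy--Schwarz inequality for $2$-positive maps. The cone is visibly closed,
and two $2 \times 2$ matrices show that it is untypical. No atomic maps,
extreme rays or generated cones are involved.

The main theorem comes down to showing that a single map $\Phi$ cannot generate
all positive maps. It is proved in \cite{JSS13}, in a few lines, that for
atomic $\Phi$ the identity is not a finite sum of maps
$\Ad{A} \circ \Phi \circ \Ad{B}$. That argument is correct, and we do not
claim to shorten it. However, the finite sums need not form a closed set, and
so need not form a mapping cone. Indeed, we will see that the mapping cone
generated by an atomic map can contain the identity. The only earlier proof
known to us that allows for the closure is Skowronek's \cite{Sko16}, for
$n = 3$. It gives more, namely that no finite set generates all positive maps,
but it takes a one-parameter family of extreme maps, determines their zero
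sets, and proves that they are pairwise inequivalent. We need only the identity
and the transpose, which we tell apart by computing one trace. The proof works
for every $n$, with or without the closure.

Finally, \cite[Theorem~16]{JSS13} obtains untypical cones from the entangled
states associated with unextendible product bases \cite{BDM99}. Its proof rests
on the classification of rank-four PPT states in \cite{Sko11b}. We replace the
classification by a computation with one explicit family of maps, and the
hypothesis on product bases turns out to be unnecessary. The remaining examples
of \cite{JSS13} are not treated here.

Two ideas are taken from \cite{JSS13}: testing typicality by dichotomies that
survive intersections and sums, and studying a generated cone through extreme
rays. Separating orbit closures by continuous invariants is a standard
technique in entanglement theory; see, for example, \cite{GW13}.

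Section~\ref{sec:prelims} fixes notation and proves the dichotomies.
Section~\ref{sec:generated} shows that no map generates both the identity and
the transpose. The three untypicality theorems follow in
Section~\ref{sec:untypical}.

\section{Notation and Preliminaries}\label{sec:prelims}

Throughout, $n \geq 2$ and $\cl{H}_n = \bb{C}^n$, with standard basis
$e_1,\ldots,e_n$. We write $\LH{n}$ for the $n \times n$ matrices,
$E_{ij} = e_ie_j^*$ for the matrix units, and $id$ and $t$ for the identity and
transpose maps on $\LH{n}$. We put $\Ad{A}(X) = AXA^*$.

\subsection{Cones of Positive Maps}

Let $\Pk{k}$ be the cone of linear maps $\Phi : \LH{n} \to \LH{n}$ for which
$id_k \otimes \Phi$ is positive, and let $\SPk{k}$ be the cone of sums of maps
$\Ad{A}$ with ${\rm rank}(A) \leq k$. Their elements are the
\emph{$k$-positive} and the \emph{$k$-superpositive} maps. By Choi's theorem
\cite{C75}, the cone $\CP$ of completely positive maps consists of those $\Phi$
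whose \emph{Choi matrix} $C_\Phi = \sum_{i,j} E_{ij} \otimes \Phi(E_{ij})$ is
positive, and
\begin{equation}\label{eq:chain}
  \SPk{1} \subseteq \SPk{2} \subseteq \cdots \subseteq \SPk{n} = \CP = \Pk{n}
  \subseteq \cdots \subseteq \Pk{2} \subseteq \Pk{1}.
\end{equation}
Composition with $t$ preserves both ends of this chain:
$\SPk{1} \circ t = \SPk{1}$ and $\Pk{1} \circ t = \Pk{1}$.

A nonzero element $\Psi$ of a convex cone $\cl{C} \subseteq \Pk{1}$ is
\emph{extreme} if $\Theta \in \cl{C}$ and $\Psi - \Theta \in \cl{C}$ force
$\Theta$ to be a multiple of $\Psi$. The following fact is classical (see
\cite{S63}).

\begin{lemma}\label{lem:id}
  The maps $id$ and $t$ are extreme in $\Pk{1}$.
\end{lemma}
\begin{proof}
  If $\Theta$ and $id - \Theta$ are positive, then
  $0 \leq \Theta(xx^*) \leq xx^*$, so $\Theta(xx^*) = c(x)xx^*$ for a scalar
  $c(x)$. Given linearly independent $x$ and $y$, apply $\Theta$ to
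  \[
    2xx^* + 2yy^* = (x+y)(x+y)^* + (x-y)(x-y)^*.
  \]
  The coefficients of $xx^*$ and $yy^*$ give
  $2c(x) = c(x+y) + c(x-y) = 2c(y)$. Thus $c$ is constant and
  $\Theta = c \cdot id$. Composing with $t$ gives the claim for $t$.
\end{proof}

\subsection{Typical Mapping Cones}

A nonzero cone $\cl{K} \subseteq \Pk{1}$ is a \emph{mapping cone} if it is
closed and $\CP \circ \cl{K} \circ \CP \subseteq \cl{K}$. For convex $\cl{K}$,
the second condition amounts to stability under
$\Psi \mapsto \Ad{A} \circ \Psi \circ \Ad{B}$ for all $A,B \in \LH{n}$. The
\emph{typical} cones are those obtained from the cones in \eqref{eq:chain} by
finitely many intersections, sums $\cl{K}_1 \vee \cl{K}_2$, and passages from
$\cl{K}$ to $\cl{K} \circ t$. All other cones are \emph{untypical}.

The three dichotomies below appear in \cite[Section~4]{JSS13}. They have a
common proof.

\begin{lemma}\label{lem:dichotomy}
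  Every typical cone $\cl{K}$ satisfies each of the following:
  \begin{enumerate}[(a)]
    \item $\cl{K} \subseteq \Pk{2} \vee (\Pk{2} \circ t)$ or
          $\cl{K} \supseteq \Pk{1}$;
    \item $\cl{K} \subseteq \Pk{2}$ or $\cl{K} \supseteq \SPk{2} \circ t$;
    \item $\cl{K} \subseteq \SPk{1}$ or
          $\cl{K} \supseteq \SPk{2} \cap (\SPk{2} \circ t)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each statement has the form ``$\cl{K} \subseteq \cl{U}$ or
  $\cl{K} \supseteq \cl{V}$'' with $\cl{U}$ a convex cone. By
  \eqref{eq:chain}, it holds for the cones in that chain and for their
  compositions with $t$. Since composition with $t$ distributes over $\cap$ and
  $\vee$, it remains to check these two operations. Suppose the statement holds
  for $\cl{K}_1$ and $\cl{K}_2$. Either one of them lies in $\cl{U}$ or both
  contain $\cl{V}$, which settles $\cl{K}_1 \cap \cl{K}_2$. Either one of them
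  contains $\cl{V}$ or both lie in $\cl{U}$, which settles
  $\cl{K}_1 \vee \cl{K}_2$.
\end{proof}

\section{Convex Mapping Cones Generated by One Map}\label{sec:generated}

For a nonzero positive map $\Phi$, let
\[
  \Orb := \{ \Ad{A} \circ \Phi \circ \Ad{B} : A,B \in \LH{n} \}.
\]
As in \cite{JSS13}, let $\Gen$ be the set of finite sums of elements of $\Orb$.
Its closure $\cGen$ is the smallest convex mapping cone containing $\Phi$.

We begin with a form of Milman's converse to the Krein--Milman theorem. A
related reduction is used in \cite{Sko16}.

\begin{lemma}\label{lem:limit}
  Let $\cl{C}$ be a convex mapping cone containing $\Phi$. If $\Psi \in \cGen$
  is extreme in $\cl{C}$, then $\Psi$ lies in the closure $\cOrb$.
\end{lemma}
\begin{proof}
  The positive maps span a real vector space of dimension $n^4$. By
  Carath\'{e}odory's theorem, $\Psi$ is therefore a limit of sums of $n^4$
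  elements of $\Orb$. The summands stay bounded, because
  $\Theta \mapsto \Tr\Theta(I)$ is linear and $\|\Theta\| \leq 2\Tr\Theta(I)$
  for positive $\Theta$. Passing to a subsequence, we write $\Psi$ as a sum of
  elements of the cone $\cOrb \subseteq \cl{C}$. One of them is nonzero, and by
  extremality it is a positive multiple of $\Psi$.
\end{proof}

\begin{prop}\label{prop:idt}
  For no positive map $\Phi$ does $\cGen$ contain both $id$ and $t$.
\end{prop}
\begin{proof}
  Let $F$ be the flip $x \otimes y \mapsto y \otimes x$ on
  $\cl{H}_n \otimes \cl{H}_n$, and let $S$ be the map $X \mapsto FX$ on
  $\LH{n} \otimes \LH{n}$. For an invertible linear map $\Psi$ on $\LH{n}$, put
  \[
    \gamma(\Psi) := \tr\big( S \circ (\Psi \otimes \Psi) \circ S \circ
    (\Psi \otimes \Psi)^{-1} \big),
  \]
  where $\tr$ is the trace of a linear map on the $n^4$-dimensional space
  $\LH{n} \otimes \LH{n}$. Since $F$ commutes with every $A \otimes A$, the map
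  $S$ commutes with every $\Ad{A} \otimes \Ad{A}$. Hence
  $\gamma(\Ad{A} \circ \Psi \circ \Ad{B}) = \gamma(\Psi)$ for invertible $A$
  and $B$. The map inside the trace is $X \mapsto X$ when $\Psi = id$, and
  $X \mapsto FXF$ when $\Psi = t$. Thus
  \[
    \gamma(id) = n^4, \qquad \gamma(t) = (\Tr F)^2 = n^2.
  \]

  Now suppose that $\Psi \in \{id,t\}$ lies in $\cGen$. By Lemmas~\ref{lem:id}
  and~\ref{lem:limit}, $\Psi$ is a limit of maps
  $\Ad{A_k} \circ \Phi \circ \Ad{B_k}$. These are invertible for large $k$, and
  then so are $A_k$, $\Phi$ and $B_k$. By continuity,
  $\gamma(\Psi) = \gamma(\Phi)$. As $n^4 \neq n^2$, this cannot hold for both
  choices of $\Psi$.
\end{proof}

The following example, which is not needed later, explains why we use two maps.
A positive map is \emph{atomic} if it lies outside
$\Pk{2} \vee (\Pk{2} \circ t)$. Take an atomic map $\Lambda$ on $\LH{3}$, such
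as the Choi map \cite{TT88}, and define $\Phi$ on $\LH{6}$ in $3 \times 3$
blocks by
\[
  \Phi := id + \Lambda', \qquad
  \Lambda'\left(\begin{bmatrix} X & Y \\ Z & W \end{bmatrix}\right)
  := \begin{bmatrix} 0 & 0 \\ 0 & \Lambda(X) \end{bmatrix}.
\]
Restricting $\Phi$ to the upper corner and compressing to the lower corner
gives back $\Lambda$. These operations preserve $\Pk{2}$ and $\Pk{2} \circ t$,
so $\Phi$ is atomic. As observed in \cite{JSS13}, $id \notin \Gen$: otherwise
Lemma~\ref{lem:id} gives $id = \Ad{A} \circ \Phi \circ \Ad{B}$, so that
$\Phi = \Ad{A^{-1}B^{-1}} \in \CP$. Yet for $Q = I \oplus \varepsilon I$,
\[
  \Ad{Q} \circ \Phi \circ \Ad{Q^{-1}} = id + \varepsilon^2\Lambda'
  \longrightarrow id \qquad (\varepsilon \downarrow 0).
\]
So $\Gen$ is not closed, and $\cGen$ contains the identity. For states, this
effect is known as quasi-distillation \cite{HHH99}.

\section{Examples of Untypical Mapping Cones}\label{sec:untypical}

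Each part of Lemma~\ref{lem:dichotomy} now gives one theorem.

\subsection{Untypical Mapping Cones from Atomic Maps}

The first is \cite[Theorem~6]{JSS13}, under both readings of the generated
cone.

\begin{thm}\label{thm:atomic}
  If $\Phi : \LH{n} \to \LH{n}$ is atomic, then $\Gen$ and $\cGen$ are both
  untypical.
\end{thm}
\begin{proof}
  Both cones contain $\Phi \notin \Pk{2} \vee (\Pk{2} \circ t)$. If either were
  typical, it would contain $id$ and $t$ by Lemma~\ref{lem:dichotomy}(a),
  contrary to Proposition~\ref{prop:idt}.
\end{proof}

\subsection{An Untypical Mapping Cone from One Inequality}

The question of \cite{Sko11} can be answered from
Lemma~\ref{lem:dichotomy}(b) alone.

\begin{thm}\label{thm:inequality}
  For every $n \geq 2$, the set $\cl{K}$ of positive maps $\Psi$ on $\LH{n}$
  such that
  \begin{equation}\label{eq:CS}
    |u^*\Psi(xy^*)v| \leq 2\big( u^*\Psi(xx^*)u + v^*\Psi(yy^*)v \big)
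    \quad \text{for all } x,y,u,v \in \cl{H}_n
  \end{equation}
  is an untypical convex mapping cone.
\end{thm}
\begin{proof}
  Clearly $\cl{K}$ is a closed convex cone. It contains
  $\Phi(X) := \Tr(X)I + 2X^t$, for which the left side of \eqref{eq:CS} is at
  most $3\|x\|\|y\|\|u\|\|v\|$ and the right side is at least
  $2(\|x\|^2\|u\|^2 + \|y\|^2\|v\|^2) \geq 4\|x\|\|y\|\|u\|\|v\|$. Replacing
  $\Psi$ by $\Ad{A} \circ \Psi \circ \Ad{B}$ only replaces $x,y,u,v$ by
  $Bx,By,A^*u,A^*v$, so $\cl{K}$ is a mapping cone.

  Now take $x = v = e_1$ and $y = u = e_2$, and let $P = E_{11} + E_{22}$. For
  $\Psi = \Phi$ and for $\Psi = \Ad{P} \circ t$, the matrix
  \[
    \begin{bmatrix} u^*\Psi(xx^*)u & u^*\Psi(xy^*)v \\
                    v^*\Psi(yx^*)u & v^*\Psi(yy^*)v \end{bmatrix}
    \quad \text{equals} \quad
    \begin{bmatrix} 1 & 2 \\ 2 & 1 \end{bmatrix}
    \quad \text{and} \quad
    \begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix},
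  \]
  respectively. The first is not positive, so $\Phi$ is not $2$-positive and
  $\cl{K} \not\subseteq \Pk{2}$. The second violates \eqref{eq:CS}, so
  $\cl{K} \not\supseteq \SPk{2} \circ t$. By Lemma~\ref{lem:dichotomy}(b),
  $\cl{K}$ is untypical.
\end{proof}

\subsection{Untypical Mapping Cones from PPT Maps}

In this subsection $n = 3$, and $\PPT := \CP \cap (\CP \circ t)$. We argue as
in Proposition~\ref{prop:idt}, with extreme elements of $\PPT$ in place of $id$
and $t$. For $\lambda > 1$, define
\[
  \Psi_\lambda := \sum_{j=0}^3 \Ad{W_j}, \qquad W_0 := I, \qquad
  W_i := \lambda E_{i,i+1} + \lambda^{-1}E_{i+1,i} \quad (i = 1,2,3),
\]
where $i+1$ and $i+2$ are always read cyclically in $\{1,2,3\}$. This family
extends an example of Choi \cite{C82}. The family and the next lemma are due to
Ha, Kye and Park \cite{HKP03}; we include a short proof.

\begin{lemma}\label{lem:HKP}
  The map $\Psi_\lambda$ lies in $\SPk{2} \cap (\SPk{2} \circ t)$ and is
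  extreme in $\PPT$.
\end{lemma}
\begin{proof}
  The matrices $W_2$, $W_3$ and $I \pm W_1$ are singular, and
  $\Ad{I} + \Ad{W_1} = \frac12(\Ad{I+W_1} + \Ad{I-W_1})$. Hence
  $\Psi_\lambda \in \SPk{2}$. Also $\Psi_\lambda(E_{ij}) = E_{ij} + E_{ji}$ for
  $i \neq j$, so $\Psi_\lambda \circ t = \Psi_\lambda$. This proves the first
  claim.

  Let $\Theta$ and $\Psi_\lambda - \Theta$ lie in $\PPT$. Then $C_\Theta$ and
  $C_{\Theta \circ t}$ lie between $0$ and $C_{\Psi_\lambda}$, so they are
  supported on the range of $C_{\Psi_\lambda}$. This means that
  $\Theta(X) = \sum g_{jk}W_jXW_k^*$ and $\Theta(X^t) = \sum h_{jk}W_jXW_k^*$
  for Hermitian $4 \times 4$ matrices $g$ and $h$. Thus
  \[
    T(a,b,c,d) := \Theta(E_{bd})_{ac}
    = \sum_{j,k} g_{jk}(W_j)_{ab}(W_k)_{cd}
    = \sum_{j,k} h_{jk}(W_j)_{ad}(W_k)_{cb}.
  \]
  Every $W_j$ satisfies $(W_j)_{i,i+1} = \lambda^2(W_j)_{i+1,i}$, so the two
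  sums give
  \[
    T(i,i+1,c,d) = \lambda^2\,T(i+1,i,c,d), \qquad
    T(i,b,c,i+1) = \lambda^2\,T(i+1,b,c,i).
  \]
  Applying these in turn yields $T(i,i+1,c,i+2) = \lambda^4\,T(i+2,i,c,i+1)$.
  Three such steps return to the starting entry with the factor
  $\lambda^{12} \neq 1$, so $T(i,i+1,c,i+2) = 0$. For $c = i,\ i+1,\ i+2$, this
  says that $g_{i,i+2}$, $g_{i,i+1}$ and $g_{i0}$ vanish. Hence $g$ is
  diagonal. Finally,
  \[
    g_{00} = T(i,i,i+1,i+1) = \lambda^2\,T(i+1,i,i+1,i) = g_{ii},
  \]
  so $\Theta = g_{00}\Psi_\lambda$.
\end{proof}

The maps $\Psi_\lambda$ are not invertible, so we replace $\gamma$ by a ratio
of two polynomials.

\begin{thm}\label{thm:PPT}
  If $\Phi : \LH{3} \to \LH{3}$ lies in $\PPT \setminus \SPk{1}$, then $\Gen$
  and $\cGen$ are both untypical.
\end{thm}
\begin{proof}
  Suppose that one of the two cones is typical. By
  Lemmas~\ref{lem:dichotomy}(c) and~\ref{lem:HKP}, it contains every
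  $\Psi_\lambda$. Lemma~\ref{lem:limit} with $\cl{C} = \PPT$ then gives
  $\Psi_\lambda \in \cOrb$ for all $\lambda > 1$.

  Let $\omega := \sum_{\pi \in S_3} {\rm sgn}(\pi)\,
  e_{\pi(1)} \otimes e_{\pi(2)} \otimes e_{\pi(3)}$, so that
  $A^{\otimes 3}\omega = \det(A)\,\omega$. Put $u := \omega \otimes \omega$,
  and obtain $v$ from $u$ by exchanging the third and fourth tensor factors.
  Then $A^{\otimes 6}$ multiplies both $u$ and $v$ by $\det(A)^2$. Hence
  \[
    \alpha(\Psi) := u^*\Psi^{\otimes 6}(uu^*)u
    \quad \text{and} \quad
    \beta(\Psi) := u^*\Psi^{\otimes 6}(uv^*)v
  \]
  are both multiplied by $|\det(AB)|^4$ when $\Psi$ is replaced by
  $\Ad{A} \circ \Psi \circ \Ad{B}$. By continuity, every value of the pair
  $(\alpha,\beta)$ on $\cOrb$ is a multiple of $(\alpha(\Phi),\beta(\Phi))$. We
  reach a contradiction by showing that
  $\beta(\Psi_\lambda)/\alpha(\Psi_\lambda)$ depends on $\lambda$.

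  The real numbers $D_{ijk} := \omega^*(W_i \otimes W_j \otimes W_k)\omega$,
  $0 \leq i,j,k \leq 3$, are symmetric in their indices. With
  $R_{kl} := \sum_{i,j} D_{ijk}D_{ijl}$, expanding $\Psi_\lambda^{\otimes 6}$
  gives
  \[
    \alpha(\Psi_\lambda) = \sum D_{ijk}^2D_{lpq}^2 = (\Tr R)^2, \qquad
    \beta(\Psi_\lambda) = \sum D_{ijk}D_{lpq}D_{ijl}D_{kpq} = \Tr(R^2),
  \]
  where the sums run over all six indices. To find $D$, put
  $s := \lambda^3 + \lambda^{-3}$ and note that
  \[
    \sum_{i,j,k} D_{ijk}z_iz_jz_k = 6\det\Big(\sum_j z_jW_j\Big)
    = 6\big( z_0^3 - z_0(z_1^2 + z_2^2 + z_3^2) + s\,z_1z_2z_3 \big).
  \]
  Up to the order of the indices, the nonzero entries of $D$ are therefore
  $D_{000} = 6$, $D_{123} = s$, and $D_{0ii} = -2$ for $i = 1,2,3$. So
  $R = 48\,{\rm diag}(1,r,r,r)$ with $r := (4+s^2)/24$, and
  \[
    \frac{\beta(\Psi_\lambda)}{\alpha(\Psi_\lambda)}
    = \frac{1+3r^2}{(1+3r)^2}.
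  \]
  As $\lambda$ runs over $(1,\infty)$, $r$ runs over $(1/3,\infty)$. The ratio
  is $1/4$ at $r = 1$ and $13/49$ at $r = 2$, so it is not constant.
\end{proof}

Theorem~\ref{thm:PPT} contains \cite[Theorem~16]{JSS13}. There $C_\Phi$ is the
projection onto the orthogonal complement of five orthonormal product vectors
in $\bb{C}^3 \otimes \bb{C}^3$, and this complement contains no nonzero product
vector. As noted in \cite{BDM99}, the partial transpose of $C_\Phi$ is again a
projection, so $\Phi \in \PPT$. The Choi matrix of a nonzero map in $\SPk{1}$
has a nonzero product vector in its range, so $\Phi \notin \SPk{1}$.

\begin{thebibliography}{BDM$^+$99}

\bibitem[BDM$^+$99]{BDM99}
C.~H. Bennett, D.~P. DiVincenzo, T.~Mor, P.~W. Shor, J.~A. Smolin, and B.~M.
Terhal.
\newblock Unextendible product bases and bound entanglement.
\newblock {\em Phys. Rev. Lett.}, 82:5385--5388, 1999.

\bibitem[Cho75]{C75}
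M.-D. Choi.
\newblock Completely positive linear maps on complex matrices.
\newblock {\em Linear Algebra Appl.}, 10:285--290, 1975.

\bibitem[Cho82]{C82}
M.-D. Choi.
\newblock Positive linear maps.
\newblock In {\em Operator Algebras and Applications}, Proc. Sympos. Pure
Math.~38, Part~2, pages 583--590. Amer. Math. Soc., 1982.

\bibitem[GW13]{GW13}
G.~Gour and N.~R. Wallach.
\newblock Classification of multipartite entanglement in all dimensions.
\newblock E-print: arXiv:1304.7259, 2013.

\bibitem[HHH99]{HHH99}
M.~Horodecki, P.~Horodecki, and R.~Horodecki.
\newblock General teleportation channel, singlet fraction, and
quasidistillation.
\newblock {\em Phys. Rev. A}, 60:1888--1898, 1999.

\bibitem[HKP03]{HKP03}
K.-C. Ha, S.-H. Kye, and Y.-S. Park.
\newblock Entangled states with positive partial transposes arising from
indecomposable positive linear maps.
\newblock {\em Phys. Lett. A}, 313:163--174, 2003. arXiv:quant-ph/0305005.

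\bibitem[JSS13]{JSS13}
N.~Johnston, {\L}.~Skowronek, and E.~St{\o}rmer.
\newblock Generation of mapping cones from small sets.
\newblock {\em Linear Algebra Appl.}, 438:3062--3075, 2013.
\newblock Results are numbered as in arXiv:1209.0437.

\bibitem[Sko11a]{Sko11}
{\L}.~Skowronek.
\newblock Cones with a mapping cone symmetry in the finite-dimensional case.
\newblock {\em Linear Algebra Appl.}, 435:361--370, 2011.

\bibitem[Sko11b]{Sko11b}
{\L}.~Skowronek.
\newblock Three-by-three bound entanglement with general unextendible product
bases.
\newblock {\em J. Math. Phys.}, 52:122202, 2011.

\bibitem[Sko16]{Sko16}
{\L}.~Skowronek.
\newblock There is no direct generalization of positive partial transpose
criterion to the three-by-three case.
\newblock {\em J. Math. Phys.}, 57:112201, 2016. arXiv:1605.05254.

\bibitem[St{\o}63]{S63}
E.~St{\o}rmer.
\newblock Positive linear maps of operator algebras.
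\newblock {\em Acta Math.}, 110:233--278, 1963.

\bibitem[St{\o}86]{S86}
E.~St{\o}rmer.
\newblock Extension of positive maps into $B(H)$.
\newblock {\em J. Funct. Anal.}, 66:235--254, 1986.

\bibitem[TT88]{TT88}
K.~Tanahashi and J.~Tomiyama.
\newblock Indecomposable positive maps in matrix algebras.
\newblock {\em Canad. Math. Bull.}, 31:308--317, 1988.

\end{thebibliography}
\end{document}
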